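\documentclass{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage{mathrsfs}
\usepackage[utf8]{inputenc}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{hyp}[thm]{Hypothesis}

\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\bd}{{\partial\Omega}}
\newcommand{\cl}{\overline{\Omega}}
\newcommand{\Div}{\operatorname{div}}
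\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title[Ventcel' conditions and measurable coefficients]{Diffusion with Ventcel' boundary conditions and measurable coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that transversal Ventcel' boundary conditions lead to Feller semigroups for elliptic operators in divergence form whose coefficients are only bounded and measurable. Besides reflection, the boundary condition may contain an arbitrarily degenerate diffusion along the boundary, a drift, symmetric jumps along the boundary with an infinite L\'evy measure, absorption, viscosity and jumps into the interior. Without viscosity, the semigroup is holomorphic on $L^\infty(\Omega)$ and on $C(\cl)$, compact and strong Feller, and we determine its asymptotic behavior. The diffusion matrix on the boundary is assumed to be Lipschitz continuous. This is optimal on the H\"older scale: for $d\geq 3$ and any exponent less than one, the Feller property can fail even for the Laplacian on a smooth domain. The main step is a De Giorgi--Nash estimate which requires no ellipticity along the boundary. It rests on a maximum principle for the Muckenhoupt characteristic of the exponential of a solution.
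\end{abstract}

\subjclass[2020]{47D07, 35J25, 35B65, 60J35}
\keywords{Feller semigroup, Ventcel' boundary condition, measurable coefficients, holomorphic semigroup}

\maketitle

\section{Introduction}

Feller \cite{feller} determined how a diffusion on an interval can behave at the endpoints. For domains in $\R^d$, Ventcel' \cite{ventcel} found the list of possibilities: the particle may be reflected, absorbed or delayed, it may jump, and it may move along the boundary according to a second order integro-differential operator. This operator need not be elliptic. Deciding when a boundary condition from this list really produces a Feller semigroup has been a central problem of the subject since the work of Sato and Ueno \cite{su} and of Bony, Courr\`ege and Priouret \cite{bcp}. General boundary conditions have been treated for regular coefficients, see \cite{taira}. Arendt, Kunkel and Kunze \cite{akk} allowed measurable coefficients and even obtained holomorphic semigroups, but only for nonlocal Robin conditions, in which the particle is reflected, is absorbed, or jumps at a finite rate.\medskip

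Here we keep measurable coefficients and add the motion along the boundary, with no ellipticity assumption on it. Let $\Omega\subset\R^d$, $d\geq2$, be a bounded, connected, open set with Lipschitz boundary and surface measure $\sigma$. We study
\[
\cA u=-\Div(a\nabla u+ub)+c\cdot\nabla u+d_0u
\]
subject to the boundary condition
\begin{equation}\label{eq.bc}
\partial_\nu^{\cA}u-\Gamma u+\tau\cdot\nabla u+\beta u-\gamma\,\cA u=\la u,\mu(\cdot)\ra\quad\text{on }\bd .
\end{equation}
In this formula $\partial_\nu^\cA$ is the conormal derivative, $\la u,\mu(x)\ra$ is the integral of $u$ against a measure $\mu(x)$ on $\cl$, and $\Gamma$ describes diffusion and jumps along $\bd$. Our first set of assumptions involves no regularity.

\begin{hyp}\label{h.rough}
\begin{enumerate}[(a)]
\item The coefficients $a,b,c,d_0$ are real, bounded and measurable, and $a(x)\xi\cdot\xi\geq\eta|\xi|^2$ for some $\eta>0$, almost all $x$ and all $\xi\in\R^d$.
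\item The functions $\beta,\gamma\in L^\infty(\bd)$ are real and $\gamma\geq0$.
\item Each $\mu(x)$ is a complex measure on $\cl$, the map $x\mapsto\la u,\mu(x)\ra$ is measurable for $u\in C(\cl)$, and $\int_\bd\|\mu(x)\|^p\dd\sigma<\infty$ for some $p\in(d-1,\infty)$.
\end{enumerate}
\end{hyp}

We say that a bounded, measurable tangent field $X$ on $\bd$ has \emph{bounded divergence} if there is a function $\Div_\sigma X\in L^\infty(\bd)$ such that $\int X\cdot\nabla\phi\dd\sigma=-\int\phi\Div_\sigma X\dd\sigma$ for all $\phi\in C^1(\R^d)$. On a $C^{1,1}$ boundary, every Lipschitz tangent field has this property. The operator $-\Gamma$ is given by the form
\begin{equation}\label{eq.b}
\begin{aligned}
\fb[u,v]&=\int_\bd\alpha\nabla u\cdot\nabla v\dd\sigma+\int_Z\fj_\zeta[u,v]\,n(\mathrm d\zeta),\\
\fj_\zeta[u,v]&=\int_\bd(u\circ\Phi_\zeta-u)(v\circ\Phi_\zeta-v)\,k_\zeta\dd\sigma .
\end{aligned}
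\end{equation}

\begin{hyp}\label{h.tang}
\begin{enumerate}[(a)]
\item The map $\alpha\colon\bd\to\R^{d\times d}$ is Lipschitz continuous and its values are symmetric and positive semidefinite. Its columns and the field $\tau$ are tangent fields with bounded divergence.
\item $(Z,n)$ is a $\sigma$-finite measure space and $\ell\colon Z\to(0,\frac12]$ satisfies $\int\ell^2\dd n<\infty$. The bijections $\Phi_\zeta\colon\bd\to\bd$ and the functions $k_\zeta\colon\bd\to[0,\infty)$ depend measurably on $\zeta$. With $j_\zeta(x)=\Phi_\zeta(x)-x$ we have
\[
\|j_\zeta\|_\infty\leq\ell(\zeta),\qquad\Lip j_\zeta\leq\ell(\zeta),\qquad\sup_{\zeta}\big(\|k_\zeta\|_\infty+\Lip k_\zeta\big)<\infty .
\]
\end{enumerate}
\end{hyp}

The rank of $\alpha$ may vary arbitrarily, and $\alpha$ need not have a Lipschitz square root. Part (b) describes the jumps as in It\^o's theory. It covers jumps of every order below two, singular L\'evy measures and vanishing intensities, see Section \ref{s.ex}.

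Let $V$ be the completion of $C^\infty(\cl)$ for the norm $(\|u\|_{H^1(\Omega)}^2+\fb[u,\bar u])^{1/2}$. In Section \ref{s.prelim} we show that $V\subset H^1(\Omega)$ and that $\int_\bd(\tau\cdot\nabla u)v\dd\sigma$ extends continuously to $H^1(\Omega)\times H^1(\Omega)$. We put $\fm=\mathrm dx+\gamma\dd\sigma$, a measure on $\cl$, and interpret \eqref{eq.bc} through Green's formula.

\begin{defn}\label{d.A}
The operator $A$ on $L^\infty(\cl,\fm)$ is defined as follows: $u\in D(A)$ and $Au=f$ if $u\in V\cap C(\cl)$ and
\begin{multline*}
\int_\Omega(a\nabla u+ub)\cdot\nabla v+(c\cdot\nabla u+d_0u)v\dd x+\fb[u,v]\\
+\int_\bd\big(\tau\cdot\nabla u+\beta u-\la u,\mu(\cdot)\ra\big)v\dd\sigma=-\int_{\cl}fv\dd\fm
\end{multline*}
for all $v\in V$. We write $A^C$ for the part of $A$ in $C(\cl)$.
\end{defn}

For a probabilistic interpretation one needs that $\mu(x)\geq0$ almost everywhere and that
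\begin{equation}\label{eq.sub}
\int_\Omega b\cdot\nabla v+d_0v\dd x+\int_\bd\big(\beta-\mu(\cdot)(\cl)\big)v\dd\sigma\geq0\qquad(0\leq v\in H^1(\Omega)).
\end{equation}
If $b=0$, this means that $d_0\geq0$ and $\mu(x)(\cl)\leq\beta(x)$. A \emph{Feller semigroup} is a strongly continuous semigroup of positive contractions on $C(\cl)$. Our main result reads as follows.

\begin{thm}\label{t.main}
Assume Hypotheses \ref{h.rough} and \ref{h.tang}. Then $D(A)\subset C^\theta(\cl)$ for some $\theta>0$, and the following hold.
\begin{enumerate}[(a)]
\item If $\mu\geq0$ and \eqref{eq.sub} is satisfied, then $A^C$ generates a Feller semigroup.
\item If $\gamma=0$, then $A$ generates a holomorphic semigroup $T$ on $L^\infty(\Omega)$ which consists of compact strong Feller operators. It restricts to a strongly continuous holomorphic semigroup $T^C$ on $C(\cl)$ with generator $A^C$. If $\mu\geq0$, then $T$ is positive.
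\end{enumerate}
\end{thm}

Since $a$ is only measurable, one might expect that the Lipschitz condition on $\alpha$ can be dropped as well. It cannot.

\begin{thm}\label{t.counter}
Let $d\geq3$ and $0<s<1$. There exist a smooth bounded domain $\Omega\subset\R^d$ and a symmetric, positive semidefinite, tangential matrix $\alpha\in C^s(\bd)$ with the following property. The form
\begin{equation}\label{eq.cform}
\int_\Omega\nabla u\cdot\nabla v\dd x+\int_\bd\alpha\nabla u\cdot\nabla v\dd\sigma,\qquad u,v\in C^\infty(\cl),
\end{equation}
is closable in $L^2(\Omega)$, and the associated Markovian semigroup does not leave $C(\cl)$ invariant. For $d=5$ one can arrange in addition that the columns of $\alpha$ have bounded divergence.
\end{thm}

We now relate these theorems to earlier work. Degenerate tangential operators have been handled by stochastic differential equations \cite{watanabe}, which calls for Lipschitz square roots of the diffusion matrices, and by analytic methods for smooth data \cite{cancelier, galaskub, taira}. There is a Schauder and Krylov--Safonov theory for local conditions in nondivergence form, in which the tangential operator may vanish on part of the boundary, see \cite{lt, an, nazarov}. For VMO coefficients, uniformly elliptic tangential operators are treated in \cite{anps} and first order conditions in \cite{tairavmo}. For measurable coefficients in divergence form, the generation theorems in \cite{nittka, akk, kmp} rest on the regularity theory of the Neumann problem and contain no tangential diffusion; see also \cite{lv} for a priori bounds for Wentzell-type forms. Theorem \ref{t.main} contains the generation theorem of \cite{akk} for connected $\Omega$ and $d\geq2$. We know of no earlier result that combines measurable coefficients with a general degenerate operator $\Gamma$. For merely Lipschitz $\alpha$, both parts of the theorem appear to be new even for the Laplacian on a ball.

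The theorem does not cover every condition in Ventcel's list. Reflection is present at each boundary point, that is, we are in the transversal case. The jumps of infinite rate are symmetric and stay on $\bd$. Holomorphy is asserted only for $\gamma=0$. Also, a tangential matrix can be Lipschitz only if it degenerates where the tangent plane jumps, so Hypothesis \ref{h.tang} is most natural on $C^{1,1}$ boundaries.\medskip

The classical methods of De Giorgi and Moser meet the following obstacle. A cut-off function at scale $\rho$ produces an error of order $\rho^{-2}$ in $\fb$. The interior energy compensates only for errors of order $\rho^{-1}$, and $\fb$ itself satisfies no Poincar\'e inequality. Our remedy is to let the solution choose the position of the cut-off. We form weighted boundary averages of $e^{tu}$ and $e^{-tu}$ around a point $z$ and select the $z$ for which their product is largest. The terms of order $\rho^{-2}$ then add up to a L\'evy operator applied to the logarithm of this product, so they have a favorable sign. The use of such products goes back to Moser \cite{moser}, and the evaluation at a maximum point is in the spirit of Ishii and Lions \cite{il}. The reverse H\"older inequality of Coifman and Fefferman \cite{cf} turns the resulting bound into H\"older continuity. The terms of lower order are added by Greiner's perturbation argument \cite{greiner}, as in \cite{akk}.

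Section \ref{s.prelim} contains preliminaries. The maximum principle is proved in Section \ref{s.max} and the H\"older estimate in Section \ref{s.holder}. We deduce Theorem \ref{t.main} in Section \ref{s.gen} and describe the asymptotic behavior in Section \ref{s.asym}. Theorem \ref{t.counter} is proved in Section \ref{s.counter}, and Section \ref{s.ex} gives examples. The classical estimates that we use are collected in the appendix.

\section{Preliminaries}\label{s.prelim}

Hypotheses \ref{h.rough} and \ref{h.tang} are in force until the end of Section \ref{s.asym}. The letter $C$ stands for constants which may depend on $\Omega$ and on the data in these hypotheses. Functions are real-valued, except in connection with complex $\mu$ and complex resolvents, where all forms are extended bilinearly. We write $d_\Omega(x)=\operatorname{dist}(x,\bd)$ and
\[
\Omega_r=\{x\in\Omega:d_\Omega(x)<r\},\qquad\Sigma(x,r)=\bd\cap B(x,r).
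\]
The H\"older seminorm is denoted by $[\,\cdot\,]_\theta$. For $v\in H^1(\Omega)$ and $0<r\leq1$, integration along segments transversal to $\bd$ gives the familiar inequalities
\begin{align}
\int_{\Omega_r}v^2\dd x&\leq Cr\int_\bd v^2\dd\sigma+Cr^2\int_\Omega|\nabla v|^2\dd x,\label{eq.layer}\\
\int_\bd v^2\dd\sigma&\leq r\int_\Omega|\nabla v|^2\dd x+\frac Cr\int_\Omega v^2\dd x.\label{eq.trace}
\end{align}

\subsection{Semigroups}
We follow the terminology of \cite[Section 2]{akk}. An operator $A$, not necessarily densely defined, generates a holomorphic semigroup if and only if $\lambda R(\lambda,A)$ exists and is bounded on some right half-plane. The semigroup then restricts to a strongly continuous holomorphic semigroup on $\overline{D(A)}$, generated by the part of $A$; see \cite[Section 3.7]{abhn}. An operator $S$ on $L^\infty(\Omega)$ is \emph{strong Feller} if it takes values in $C(\cl)$ and $Sf_i\to Sf$ pointwise whenever $(f_i)$ is bounded and converges to $f$ almost everywhere.

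\subsection{The boundary form}
Fix $\zeta$ and drop it from the notation. Put $\tilde\jmath(x)=\Phi^{-1}(x)-x$, and let $\tilde k\sigma$ be the image of the measure $k\sigma$ under $\Phi$. The map $\Phi$ changes distances by a factor between $1-\ell$ and $1+\ell$. Hence $\Phi$ and $\Phi^{-1}$ change $\sigma$ by a factor $1+O(\ell)$. Since $\tilde\jmath=-j\circ\Phi^{-1}$, we obtain
\begin{equation}\label{eq.tilde}
|\tilde\jmath|\leq\ell,\qquad\Lip\tilde\jmath\leq2\ell,\qquad|j+\tilde\jmath|\leq\ell^2,\qquad|\tilde k-k|\leq C\ell .
\end{equation}
A change of variables gives
\begin{equation}\label{eq.jump}
-\fj[u,v]=\int_\bd v\,\big(k\,(u\circ\Phi-u)+\tilde k\,(u\circ\Phi^{-1}-u)\big)\dd\sigma .
\end{equation}
For smooth $v$ we put $\nabla_\alpha v=\alpha^{1/2}\nabla v$. This extends to a continuous map $\nabla_\alpha\colon V\to L^2(\bd)^d$. For every smooth vector field $X$ on $\R^d$ we have
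\begin{equation}\label{eq.parts}
\int_\bd\alpha^{1/2}X\cdot\nabla_\alpha v\dd\sigma=-\int_\bd v\,(\alpha:DX+X\cdot\Div_\sigma\alpha)\dd\sigma ,
\end{equation}
where $\Div_\sigma\alpha$ is the vector formed by the divergences of the columns.

\begin{lem}\label{l.V}
\begin{enumerate}[(a)]
\item The natural map $V\to H^1(\Omega)$ is injective. Moreover, $H^1_0(\Omega)\subset V$, and $\fb[u,v]$ depends only on the traces of $u$ and $v$.
\item If $\phi$ is smooth, then $|\fb[\phi,v]|\leq C_\phi\|v\|_{L^1(\bd)}$ for all $v\in V$.
\item If $f\in V$ is bounded and $\psi$ is smooth, then $e^{f-\psi}\in V$ and $\nabla_\alpha e^{f-\psi}=e^{f-\psi}\nabla_\alpha(f-\psi)$. If $u\in V$, then $u^+\in V$ and $\fb[u,u^+]\geq\fb[u^+,u^+]$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $(v_i)$ be a Cauchy sequence of smooth functions in $V$ with $v_i\to0$ in $H^1(\Omega)$. By \eqref{eq.parts}, the limit of $\nabla_\alpha v_i$ lies almost everywhere in the kernel of $\alpha^{1/2}$. It also lies in the range, so it vanishes. The limit of $v_i\circ\Phi_\zeta-v_i$ in $L^2(k_\zeta\dd\sigma\dd n)$ vanishes over each set of finite $n$-measure. This proves injectivity. The rest of (a) holds because $\fb$ vanishes on $C_c^\infty(\Omega)$.

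For smooth $u$, the bracket in \eqref{eq.jump} is $O(\ell^2)$ by \eqref{eq.tilde} and Taylor's formula. Together with \eqref{eq.parts} this gives (b). Part (c) consists of the usual rules for Dirichlet forms, which follow by approximation with smooth functions.
\end{proof}

The drift can be moved into the interior coefficients by a classical device.

\begin{lem}\label{l.drift}
There are a bounded skew-symmetric matrix $a'$ and a bounded vector field $c'$ on $\Omega$ such that, for smooth $u$ and $v$,
\[
\int_\bd(\tau\cdot\nabla u)v\dd\sigma=\int_\Omega a'\nabla u\cdot\nabla v+(c'\cdot\nabla u)v\dd x .
\]
\end{lem}

\begin{proof}
By a partition of unity we may assume that $\tau$ is supported in a chart in which $\Omega$ is given by $x_d>\varphi(x')$. Extend $(1+|\nabla\varphi|^2)^{1/2}\tau$ and $(1+|\nabla\varphi|^2)^{1/2}\Div_\sigma\tau$ to functions $X$ and $X_0$ which do not depend on $x_d$. On a thin strip $S=\{\varphi<x_d<\varphi+\eps\}$ put $\chi=1-(x_d-\varphi)/\eps$. The boundary integral equals $-\int_S\partial_d(\chi v\,X\cdot\nabla u)\dd x$. In the term containing $X\cdot\nabla\partial_du$ we integrate by parts on each vertical translate of the graph, where $\chi$ is constant. The result is
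\[
\int_S\chi\,(\partial_du\,X\cdot\nabla v-\partial_dv\,X\cdot\nabla u)+(\chi X_0\,\partial_du-\partial_d\chi\,X\cdot\nabla u)v\dd x .\qedhere
\]
\end{proof}

\subsection{The principal part}
We replace $a$ and $c$ with $a+a'$ and $c+c'$, and so \emph{assume from now on that $\tau=0$}. We put $\cA_0u=-\Div(a\nabla u)+c\cdot\nabla u$ and
\[
\fa_0[u,v]=\int_\Omega a\nabla u\cdot\nabla v+(c\cdot\nabla u)v\dd x,\qquad\fe=\fa_0+\fb .
\]
For $f\in H^1(\Omega)$, we denote by $Hf$ the solution $w$ of $\cA_0w=0$ with $w-f\in H^1_0(\Omega)$. The operator $H$ is positive and $H\one=\one$, see \cite[Theorems 8.1 and 8.3]{gt}.

Let $q=pd/(d-1)>d$, let $\kappa\in(0,1-d/q]$ be the exponent from Proposition \ref{p.dirichlet}, and put $\eps_0=1-2^{-\kappa}$. The set $\{\ell>\eps_0/8\}$ has finite $n$-measure. By \eqref{eq.jump}, its contribution to $\fb$ has the form $\int_\bd(\beta'u-\la u,\mu'(\cdot)\ra)v\dd\sigma$, where $\mu'\geq0$ and $\beta'=\mu'(\cdot)(\cl)$ is bounded. We add $\beta'$ to $\beta$ and $\mu'$ to $\mu$. This changes neither $V$ nor $A$, and it preserves \eqref{eq.sub} and the positivity of $\mu$. Thus \emph{we also assume that $\ell\leq\eps_0/8$}.

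\section{A maximum principle for weighted averages}\label{s.max}

For $z\in\R^d$ and $\rho>0$ we use the function
\[
\psi_{z,\rho}(x)=\big(1+|x-z|^2/\rho^2\big)^{\kappa/2}.
\]
Its slow growth is chosen to match the H\"older exponent of the Dirichlet problem. Writing $\psi=\psi_{z,\rho}$, we have
\begin{equation}\label{eq.psi}
|\nabla\psi|\leq\frac1\rho,\qquad|D^2\psi|\leq\frac C{\rho^2},\qquad[\psi]_\kappa\leq\rho^{-\kappa},\qquad\psi-1\leq\Big(\frac{|x-z|}\rho\Big)^\kappa\leq\psi .
\end{equation}
For a bounded function $f\in V$ we define
\[
F^f_\rho(z)=\log\Big(\rho^{1-d}\int_\bd e^{f-\psi_{z,\rho}}\dd\sigma\Big).
\]
This is a smooth function of $z$ which tends to $-\infty$ as $|z|\to\infty$. Since $\sigma(\Sigma(z,r))\leq Cr^{d-1}$, we have $F_\rho^f\leq\|f\|_\infty+C$.

In this section $f$ and $\rho\in(0,1]$ are fixed and suppressed, and integrals are taken over $\bd$ with respect to $\sigma$. The function
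\[
m_z=\rho^{1-d}e^{f-\psi_z-F(z)}\in V
\]
is a probability density on $\bd$. With $\xi=\nabla\psi_z-\nabla F(z)$, differentiation gives
\begin{equation}\label{eq.DF}
\nabla F(z)=\int m_z\nabla\psi_z,\qquad D^2F(z)=\int m_z\,(\xi\otimes\xi-D^2\psi_z).
\end{equation}
In particular, $|\nabla F|\leq1/\rho$ and $|D^2F|\leq C/\rho^2$, whatever $f$ is.

For each $z$ we fix a nearest point $x_0\in\bd$ and freeze the coefficients there:
\[
L_zF=\alpha(x_0):D^2F(z)+\int_Zk_\zeta(x_0)\big(F(z+j_\zeta(x_0))+F(z-j_\zeta(x_0))-2F(z)\big)\,n(\mathrm d\zeta).
\]
The functional $L_z$ is linear, and $L_zF\leq0$ whenever $F$ has a global maximum at $z$. The next result is the only place where we use that $\alpha$ is Lipschitz continuous.

\begin{prop}\label{p.max}
Assume that $\int m_ze^{\eps_0\psi_z}\leq K$. Then
\[
-\fb[f,m_z]\leq L_zF+C/\rho,
\]
where $C$ depends on $K$, but not on $f$, $z$ or $\rho$.
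\end{prop}

\begin{proof}
We write $m=m_z$ and $\psi=\psi_z$. For $x\in\bd$ we have $|x-x_0|\leq2|x-z|\leq2\rho\psi(x)^{1/\kappa}$. Hence
\begin{equation}\label{eq.moment}
\int m\,|x-x_0|\leq C\rho .
\end{equation}

\emph{Step 1: the diffusion.} By Lemma \ref{l.V}(c) and the inequality $|\nabla_\alpha m+m\alpha^{1/2}\xi|^2\geq0$,
\[
\nabla_\alpha f\cdot\nabla_\alpha m=\frac{|\nabla_\alpha m|^2}m+\alpha^{1/2}\nabla\psi\cdot\nabla_\alpha m\geq\alpha^{1/2}X\cdot\nabla_\alpha m-m\,\alpha\xi\cdot\xi ,
\]
where $X=\nabla\psi-2\xi$. As $|X|\leq C/\rho$ and $DX=-D^2\psi$, formula \eqref{eq.parts} yields
\[
-\int\nabla_\alpha f\cdot\nabla_\alpha m\leq\int m\,\alpha:(\xi\otimes\xi-D^2\psi)+\frac C\rho .
\]
By \eqref{eq.moment}, replacing $\alpha$ with $\alpha(x_0)$ costs at most $C/\rho$. In view of \eqref{eq.DF}, the right-hand side is therefore at most $\alpha(x_0):D^2F(z)+C/\rho$.\smallskip

We turn to the jumps. Fix $\zeta$ and put $k_0=k(x_0)$, $h_0=j(x_0)$ and $\vartheta(h)=F(z+h)-F(z)$. Since $\int\ell^2\dd n<\infty$, it remains to prove that
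\begin{equation}\label{eq.goal}
-\fj[f,m]\leq k_0\big(\vartheta(h_0)+\vartheta(-h_0)\big)+C\ell^2/\rho .
\end{equation}

\emph{Step 2: the case $\ell\leq\rho$.} We define
\[
U(x,h)=\vartheta(h)-1+e^{\psi(x)-\psi(x+h)-\vartheta(-h)} .
\]
The product of $m(x)$ and the last term is $m_{z-h}(x)$. Consequently,
\begin{equation}\label{eq.U}
\int m\,U(\cdot,h)=\vartheta(h).
\end{equation}
Let $x,y\in\bd$ and $h=y-x$. The inequality $t\leq\vartheta(h)-1+e^{t-\vartheta(h)}$, applied to $t=f(y)-f(x)$, gives
\[
m(x)\big(f(y)-f(x)\big)\leq m(x)\big(\vartheta(h)-1\big)+m(y)e^{\psi(y)-\psi(x)-\vartheta(h)} .
\]
We add the same inequality with $x$ and $y$ interchanged and find
\[
-\big(f(y)-f(x)\big)\big(m(y)-m(x)\big)\leq m(x)U(x,h)+m(y)U(y,-h).
\]
Taking $y=\Phi(x)$ and integrating against $k\sigma$, we obtain
\[
-\fj[f,m]\leq\int m\,\big(k\,U(x,j(x))+\tilde k\,U(x,\tilde\jmath(x))\big).
\]
We have $U(x,0)=0$, and for $|h|\leq\rho$ we have $|\nabla_hU|\leq C/\rho$ and $|D_h^2U|\leq C/\rho^2$. Put $\bar U(x,h)=U(x,h)+U(x,-h)$. By \eqref{eq.tilde}, the bracket equals $k(x)\bar U(x,j(x))+O(\ell^2/\rho)$. For $|h|\leq\ell$ we have $|\bar U|\leq C\ell^2/\rho^2$ and $|\nabla_h\bar U|\leq C\ell/\rho^2$, so that
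\[
\big|k(x)\bar U(x,j(x))-k_0\bar U(x,h_0)\big|\leq C\ell^2\rho^{-2}|x-x_0| .
\]
Now \eqref{eq.goal} follows from \eqref{eq.moment} and \eqref{eq.U}.\smallskip

\emph{Step 3: the case $\ell>\rho$.} Let $(\Theta,k')$ be either $(\Phi,k)$ or $(\Phi^{-1},\tilde k)$, and put $h=\Theta(x_0)-x_0$. We claim that
\begin{equation}\label{eq.large}
\int mk'(f\circ\Theta-f)\leq k_0\vartheta(h)+C\ell^2/\rho .
\end{equation}
In the first case $h=h_0$. In the second case $|h+h_0|\leq\ell^2$, whence $\vartheta(h)\leq\vartheta(-h_0)+\ell^2/\rho$. So \eqref{eq.large} and \eqref{eq.jump} imply \eqref{eq.goal}.

Put $J=f\circ\Theta-f-\vartheta(h)$ and $N=(\ell/\rho)^\kappa\geq1$. We have
\[
|\Theta(x)-z-h|\leq|x-z|+2\ell|x-x_0|\leq(1+4\ell)|x-z| ,
\]
and hence $\psi\geq(1-4\ell)\,\psi_{z+h}\circ\Theta$. For $0\leq s\leq\eps_0/2$ it follows that
\[
me^{J+s\psi}=(m_{z+h}\circ\Theta)\,e^{\psi_{z+h}\circ\Theta-(1-s)\psi}\leq\big(m_{z+h}e^{(s+4\ell)\psi_{z+h}}\big)\circ\Theta .
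\]
Since $|\psi_{z+h}-\psi|\leq N$, we have $\int m_{z+h}e^{\eps_0\psi_{z+h}}\leq Ke^{3N}$. Also $s+4\ell\leq\eps_0$. A change of variables and Jensen's inequality thus give
\[
\int me^{J+s\psi}\leq(1+C\ell)\big(Ke^{3N}\big)^{(s+4\ell)/\eps_0}.
\]
We use this with $s=0$ and with $s=s_0:=\eps_0/(2N)$:
\[
\int me^J\leq e^{C\ell N},\qquad\int me^{J+s_0\psi}\leq Ce^{C\ell N}.
\]
Next, $|k'-k_0|\leq C\ell+C\rho\psi^{1/\kappa}\leq C\ell e^{s_0\psi}$, because $\rho s_0^{-1/\kappa}\leq C\ell$. So $\bar k=\int mk'$ satisfies $|\bar k-k_0|\leq C\ell$, and
\[
\int mk'e^J\leq(\bar k+C\ell)e^{C\ell N}.
\]
If $\bar k>0$, then Jensen's inequality for the probability density $mk'/\bar k$ shows that
\[
\int mk'J\leq\bar k\log(1+C\ell/\bar k)+C\bar k\ell N\leq C\ell N\leq C\ell^2/\rho .
\]
If $\bar k=0$, this integral vanishes. Since $|(\bar k-k_0)\vartheta(h)|\leq C\ell^2/\rho$, we arrive at \eqref{eq.large}.
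\end{proof}

\section{H\"older continuity}\label{s.holder}

This section is devoted to the following estimate. Its scale invariance will be needed for holomorphy.

\begin{thm}\label{t.holder}
There are $\theta\in(0,\kappa]$ and $C$ with the following property. Let $g\in L^\infty(\Omega)$ and $G\in L^q(\Omega)^d$, and let $u\in V$ be a bounded solution of
\begin{equation}\label{eq.weak}
\fe[u,v]=\int_\Omega gv+G\cdot\nabla v\dd x\qquad(v\in V).
\end{equation}
Then $u\in C^\theta(\cl)$, and for all $0<R\leq1$
\[
R^\theta[u]_\theta\leq C\big(\|u\|_\infty+R^2\|g\|_\infty+R^{1-d/q}\|G\|_q\big).
\]
\end{thm}

For the proof we fix $u$ and $R$ and assume that the bracket is at most $1$. No constant below depends on $u$, $g$, $G$ or $R$. We call a pair $(t,\rho)$ \emph{admissible} if $0<\rho\leq R$ and $|t|\leq(R/\rho)^\kappa$. Since $\kappa\leq1-d/q$, we then have
\begin{equation}\label{eq.data}
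\|tg\|_\infty\leq\rho^{-2},\qquad\|tG\|_q\leq\rho^{d/q-1}.
\end{equation}
We start with an energy inequality in which the weight is extended to $\Omega$ as a solution of the equation.

\begin{lem}\label{l.energy}
Let $(t,\rho)$ be admissible and $z\in\R^d$. Put $f=tu$, $\psi=\psi_{z,\rho}$, $w=H(f-\psi)$ and $v=e^{w/2}$. Then
\[
\eta\int_\Omega|\nabla v|^2\dd x\leq\Big(-\fb[f,m_z]+\frac C\rho\Big)\int_\bd v^2\dd\sigma .
\]
\end{lem}

\begin{proof}
Put $E=\int_\Omega|\nabla v|^2\dd x$, $M=\int_\bd v^2\dd\sigma$ and $Q=f-w=H\psi+t(u-Hu)$. Proposition \ref{p.dirichlet} gives $[u-Hu]_\kappa\leq CR^{-\kappa}$. Applied with radius $1$, it also gives $[H\psi]_\kappa\leq C\rho^{-\kappa}$, because $\osc H\psi\leq\osc_\bd\psi\leq C\rho^{-\kappa}$. As $Q=\psi$ on $\bd$, we obtain
\begin{equation}\label{eq.Q}
|Q-\psi|\leq C(d_\Omega/\rho)^\kappa .
\end{equation}
By \eqref{eq.weak}, the functional
\[
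\Lambda(\phi)=\fa_0[Q,\phi]-t\int_\Omega g\phi+G\cdot\nabla\phi\dd x
\]
vanishes on $H^1_0(\Omega)$. The function $v^2$ has the same trace as $Mm_z$, so it belongs to $V$. Testing \eqref{eq.weak} with it, we find
\begin{equation}\label{eq.test}
\fa_0[w,v^2]+\Lambda(v^2)=-M\,\fb[f,m_z].
\end{equation}
As a convex function of a solution, $v$ satisfies $\cA_0v\leq0$. Hence Lemma \ref{l.ehrling} gives
\begin{equation}\label{eq.lower}
\fa_0[w,v^2]=\int_\Omega4a\nabla v\cdot\nabla v+2v\,c\cdot\nabla v\dd x\geq2\eta E-CM .
\end{equation}

It remains to estimate $\Lambda(v^2)$. Let $0<\delta\leq1$, $r=\delta\rho$, $\phi=(1-d_\Omega/r)^+v$ and $E'=E+M/r$. Then $\Lambda(v^2)=\Lambda(\phi^2)$, and \eqref{eq.layer} shows that $\|\nabla\phi\|_2^2+r^{-2}\|\phi\|_2^2\leq CE'$. By the Gagliardo--Nirenberg inequality, $\|\phi\|_{2q/(q-2)}^2\leq Cr^{2-2d/q}E'$. With \eqref{eq.data} and H\"older's inequality we deduce
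\[
\int_\Omega\big(1+|\nabla\psi|^2+|tg|+|tG|^2\big)\phi^2\dd x\leq C\delta^{2\kappa}E' .
\]
On the support of $\phi$ we have $|Q-\psi|\leq C\delta^\kappa$ by \eqref{eq.Q}. We expand the identity $\Lambda((Q-\psi)\phi^2)=0$ and use ellipticity and Young's inequality. This gives
\begin{align*}
\int_\Omega|\nabla Q|^2\phi^2\dd x&\leq C\int_\Omega\big(1+|\nabla\psi|^2+|tg|+|tG|^2\big)\phi^2+|Q-\psi|^2|\nabla\phi|^2\dd x\\
&\leq C\delta^{2\kappa}E' .
\end{align*}
By the Cauchy--Schwarz inequality, $|\Lambda(\phi^2)|\leq C\delta^\kappa E'$ with $C$ independent of $\delta$. Fixing $\delta$ small, we obtain $|\Lambda(v^2)|\leq\eta E+CM/\rho$. Now combine this with \eqref{eq.test} and \eqref{eq.lower}.
\end{proof}

Next we show that the energy of $e^{w/2}$ and a single interior value of $w$ control a boundary average of $e^w$.

\begin{lem}\label{l.harnack}
There is $r_*>0$ such that for $x_0\in\bd$ and $0<r\leq r_*$ one can find a point $y\in\Omega$ with the following property. For all $\eps>0$ and all bounded solutions $w\in H^1(\Omega)$ of $\cA_0w=0$, the function $v=e^{w/2}$ satisfies
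\[
\int_{\Sigma(x_0,r)}v^2\dd\sigma\leq\eps\Big(r\int_\Omega|\nabla v|^2\dd x+\int_\bd v^2\dd\sigma\Big)+C_\eps r^{d-1}e^{w(y)},
\]
where $C_\eps$ does not depend on $x_0$, $r$ or $w$.
\end{lem}

\begin{proof}
We flatten the boundary and dilate by $1/r$. Then $\Sigma(x_0,r)$ is contained in $I\times\{0\}$, where $I=[-1,1]^{d-1}$, and $w$ solves an equation of the same type, with uniform bounds, in the box $B=(-3,3)^{d-1}\times(0,3)$. Let $y$ correspond to $(0,1)$. Adding a constant to $w$, we may assume that $w(y)=0$. Denote the bracket in the statement by $r^{d-1}E$. In the new coordinates we have $\|v\|_{H^1(B)}^2\leq CE$.

Let $0<\delta<1$, and let $S\geq0$ be the supremum of $w$ on $(-2,2)^{d-1}\times(\delta/2,2)$. The local bound for the subsolution $v$ \cite[Theorem 8.17]{gt} gives $e^S\leq C_\delta E$. Harnack's inequality \cite[Corollary 8.21]{gt} for $S-w$ gives $S-w\geq h_\delta S$ on $I\times\{\delta\}$, with some $h_\delta\in(0,1)$. Therefore
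\[
\int_Iv(x',0)^2\dd x'\leq2\int_Iv(x',\delta)^2\dd x'+C\delta E\leq C(C_\delta E)^{1-h_\delta}+C\delta E .
\]
We choose $\delta$ small and then apply Young's inequality to the first term.
\end{proof}

The central quantity of the proof is
\[
W_\rho(f)=\max_{z\in\R^d}\big(F^f_\rho(z)+F^{-f}_\rho(z)\big).
\]
It is a smoothed version of the logarithm of the $A_2$-characteristic of $e^f$ at scale $\rho$.

\begin{prop}\label{p.decay}
There are $\rho_*>0$ and $W_*\geq0$ such that, for every admissible pair $(t,\rho)$ with $\rho\leq\rho_*$,
\[
W_\rho(tu)\leq\max\{W_*,\,W_{2\rho}(tu)-1\}.
\]
\end{prop}

\begin{proof}
Put $f=tu$ and suppose that $W_{2\rho}(f)<W_\rho(f)+1$. We have to bound $W_\rho(f)$ by a constant. Write $F^\pm=F_\rho^{\pm f}$, let $z$ be a maximum point of $F^++F^-$, and let $m^\pm$ be the corresponding densities at $z$. Put $\psi=\psi_{z,\rho}$. The two numbers
\[
\int_\bd m^\pm e^{\psi-\psi_{z,2\rho}}\dd\sigma=2^{d-1}\exp\big(F^{\pm f}_{2\rho}(z)-F^\pm(z)\big)
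\]
are at least $1$, and their product is at most $4^{d-1}e$. By \eqref{eq.psi} we have $\psi-\psi_{z,2\rho}\geq\eps_0\psi-1$. Thus
\begin{equation}\label{eq.expmoment}
\int_\bd m^\pm e^{\eps_0\psi}\dd\sigma\leq4^{d-1}e^2 .
\end{equation}

Let $w^\pm=H(\pm f-\psi)$, $E^\pm=\int_\Omega|\nabla e^{w^\pm/2}|^2\dd x$ and $M^\pm=\int_\bd e^{w^\pm}\dd\sigma=\rho^{d-1}e^{F^\pm(z)}$. Lemma \ref{l.energy} and Proposition \ref{p.max} yield
\[
\eta\Big(\frac{E^+}{M^+}+\frac{E^-}{M^-}\Big)\leq L_z(F^++F^-)+\frac C\rho\leq\frac C\rho ,
\]
where the last step uses the choice of $z$. Hence $\rho E^\pm\leq CM^\pm$.

By \eqref{eq.expmoment} there is a constant $K_1$ such that each of $m^\pm$ has at least half of its mass in $B(z,K_1\rho)$. The same is then true of $\Sigma(x_0,r)$, where $x_0\in\bd$ is nearest to $z$ and $r=2K_1\rho$. We take $\rho_*\leq r_*/(2K_1)$. Lemma \ref{l.harnack} gives
\[
\tfrac12M^\pm\leq C\eps M^\pm+C_\eps r^{d-1}e^{w^\pm(y)},
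\]
with the same point $y$ for both signs. For small $\eps$ this says that $F^\pm(z)\leq w^\pm(y)+C$. Since $w^++w^-=-2H\psi\leq0$, we conclude that $W_\rho(f)\leq C$.
\end{proof}

As $\|u\|_\infty\leq1$, we may enlarge $W_*$ so that $W_\rho(u)\leq W_*$ for all $\rho$. We may also decrease $\rho_*$ so that each set $\Sigma(x,\rho_*)$ lies in a boundary chart.

\begin{lem}\label{l.reverse}
There are $\eps\in(0,2^\kappa-1]$ and $W'\geq0$ with the following property. If $f\in V$ is bounded, $\rho\leq\rho_*$ and $W_r(f)\leq W_*$ for all $r\leq\rho$, then $W_{\rho/2}((1+\eps)f)\leq W'$.
\end{lem}

\begin{proof}
For $x\in\bd$ and $r\leq\rho$ the assumption gives
\begin{equation}\label{eq.A2}
\int_{\Sigma(x,r)}e^f\dd\sigma\int_{\Sigma(x,r)}e^{-f}\dd\sigma\leq Cr^{2d-2}.
\end{equation}
So in each chart $e^f$ satisfies the $A_2$-condition on all cubes whose side is at most a fixed fraction of $\rho$. By the reverse H\"older inequality \cite{cf}, there are constants $\eps\in(0,2^\kappa-1]$ and $c_0\in(0,1)$ such that
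\[
\rho^{1-d}\int_{\Sigma(x,c_0\rho)}e^{(1+\eps)f}\dd\sigma\leq C\Big(\rho^{1-d}\int_{\Sigma(x,\rho)}e^f\dd\sigma\Big)^{1+\eps}.
\]
Cover $\bd$ by sets $\Sigma(x_i,c_0\rho)$ such that the sets $\Sigma(x_i,\rho)$ have bounded overlap. By \eqref{eq.psi}, the oscillation of $\psi_{z,\rho}$ on $\Sigma(x_i,\rho)$ is at most $2$, and $\psi_{z,\rho/2}\geq(1+\eps)\psi_{z,\rho}-2$. For every $z$ it follows that
\[
\exp F^{(1+\eps)f}_{\rho/2}(z)\leq C\sum_i\Big(\rho^{1-d}\int_{\Sigma(x_i,\rho)}e^{f-\psi_{z,\rho}}\dd\sigma\Big)^{1+\eps}\leq C\exp\big((1+\eps)F^f_\rho(z)\big).
\]
The same holds for $-f$. Multiplying the two estimates proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.holder}]
Fix an integer $N\geq W'+1$, and put $t_i=(1+\eps)^i$ and $\rho_i=2^{-Ni}\min\{R,\rho_*\}$. We show by induction that
\begin{equation}\label{eq.induction}
W_r(t_iu)\leq W_*\qquad(0<r\leq\rho_i).
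\end{equation}
This is true for $i=0$. If it holds for $i$, then Lemma \ref{l.reverse} shows that $W_r(t_{i+1}u)\leq W'$ for all $r\leq\rho_i/2$. For these $r$ the pair $(t_{i+1},r)$ is admissible, since $t_{i+1}\leq2^{\kappa(i+1)}\leq(R/r)^\kappa$. For $r\leq\rho_{i+1}$ we may therefore apply Proposition \ref{p.decay} $N-1$ times and obtain
\[
W_r(t_{i+1}u)\leq\max\{W_*,\,W'-(N-1)\}=W_* .
\]

Let $\theta=N^{-1}\log_2(1+\eps)\leq\kappa$. If $\rho_{i+1}<r\leq\rho_i$ and $\Sigma=\Sigma(x,r)$ with $x\in\bd$, then \eqref{eq.induction} and \eqref{eq.A2} give
\[
r^{2-2d}\int_\Sigma\int_\Sigma|u(y)-u(y')|\dd\sigma(y)\dd\sigma(y')\leq C/t_i\leq C(r/R)^\theta .
\]
For $r>\rho_0$ the bound $C(r/R)^\theta$ is trivial. By Campanato's characterization of H\"older spaces, the trace of $u$ belongs to $C^\theta(\bd)$ with seminorm at most $CR^{-\theta}$. Proposition \ref{p.dirichlet} finishes the proof.
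\end{proof}

\section{Ventcel' boundary conditions}\label{s.gen}

We first treat the principal part $\fe$ and add the remaining terms afterwards.

Fix $\omega\geq1$ such that $\fe[u,u]+\omega\|u\|_{L^2(\Omega)}^2$ dominates a positive multiple of $\|u\|_V^2$. Let $Y$ be the dual of $W^{1,q'}(\Omega)$, where $q'=q/(q-1)<2$. By the choice of $q$, the trace maps $W^{1,q'}(\Omega)$ into $L^{p'}(\bd)$. So functions in $L^p(\bd)$ define elements of $Y$. We identify $f\in L^\infty(\cl,\fm)$ with the element $v\mapsto\int fv\dd\fm$ of $Y$. For $\Re\lambda>\omega$ and $\varphi\in Y$, let $S_\lambda\varphi$ be the unique $u\in V$ with
\[
\fe[u,v]+\lambda\int_{\cl}uv\dd\fm=\la\varphi,v\ra\qquad(v\in V).
\]
For real $\lambda$, testing with $u^+$ shows that $\varphi\leq0$ implies $u\leq0$. Moreover, $\lambda S_\lambda\one=\one$. Hence the strongly continuous semigroup $T_0$ on $L^2(\cl,\fm)$ associated with $\fe$ is positive and fixes $\one$. Its Laplace transform is $S_\lambda$, so
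\begin{equation}\label{eq.contr}
\|S_\lambda f\|_\infty\leq\|f\|_\infty/\Re\lambda\qquad(f\in L^\infty(\cl,\fm)).
\end{equation}

\begin{prop}\label{p.resolvent}
For $\Re\lambda>\omega$ the operator $S_\lambda$ is bounded from $Y$ to $C^\theta(\cl)$, and $S_\lambda C(\cl)$ is dense in $C(\cl)$.
\end{prop}

\begin{proof}
Let $\lambda$ and $\varphi$ be real and $u=S_\lambda\varphi$. Testing with $(u-s)^+$ for $s\geq0$ gives
\[
\|(u-s)^+\|_{H^1(\Omega)}\leq C\|\varphi\|_Y\,|\{u>s\}|^{1/2-1/q}.
\]
Since $q>d$, Sobolev's inequality and Stampacchia's lemma \cite[Lemme 4.1]{stampacchia} show that $u\leq C\|\varphi\|_Y$. The same holds for $-u$. Thus $\fe[u,\cdot]=\varphi-\lambda u$ belongs to $Y$. By Poincar\'e's inequality and the Hahn--Banach theorem, every element of $Y$ can be written as the right-hand side of \eqref{eq.weak}, with a constant $g$ and with control of the norms. So Theorem \ref{t.holder} applies. For complex $\lambda$, fix a real $\lambda_0>\omega$ and use \eqref{eq.contr} together with
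\begin{equation}\label{eq.resid}
S_\lambda-S_{\lambda_0}=(\lambda_0-\lambda)S_\lambda S_{\lambda_0}=(\lambda_0-\lambda)S_{\lambda_0}S_\lambda .
\end{equation}

If $\phi$ is smooth, then $\fe[\phi,\cdot]\in Y$ by Lemma \ref{l.V}(b), so $\phi\in S_\lambda Y$. Hence $S_\lambda Y$ is dense in $C(\cl)$. Finally, $C(\cl)$ is dense in $Y$, because it separates the points of the reflexive space $W^{1,q'}(\Omega)$.
\end{proof}

Holomorphy will follow from the next lemma. It says that, without viscosity, the particle spends a fixed fraction of its time away from the boundary, on every time scale and from every starting point.

\begin{lem}\label{l.layer}
Let $\gamma=0$. There is $\delta\in(0,1)$ such that, for all $s=\rho^{-2}>\omega$,
\[
sS_s\one_{\Omega_{\delta\rho}}\leq\tfrac12\quad\text{on }\cl .
\]
\end{lem}

\begin{proof}
In this proof no constant depends on $\delta$ or $\rho$. The function $u=sS_s\one_{\Omega_{\delta\rho}}$ satisfies $0\leq u\leq1$ and solves \eqref{eq.weak} with $g=s(\one_{\Omega_{\delta\rho}}-u)$ and $G=0$. Theorem \ref{t.holder} with $R=\rho$ gives
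\begin{equation}\label{eq.uholder}
[u]_\theta\leq C\rho^{-\theta}.
\end{equation}

Put $f=u/\delta$, let $z$ be a maximum point of $F=F^f_\rho$, and write $\psi=\psi_{z,\rho}$. By maximality, every cube of side $\rho$ has $e^f\sigma$-measure at most $C\rho^{d-1}e^{F(z)}$. Summing over a grid of cubes, we find $\int_\bd m_ze^{\eps_0\psi}\dd\sigma\leq C$. Let $v=e^{(f-\psi)/2}$, $E=\int_\Omega|\nabla v|^2\dd x$ and $M=\int_\bd v^2\dd\sigma=\rho^{d-1}e^{F(z)}$. Since $L_zF\leq0$, Proposition \ref{p.max} shows that $\fb[f,v^2]\geq-CM/\rho$. From $v\nabla f=2\nabla v+v\nabla\psi$ we get $\fa_0[f,v^2]\geq3\eta E-Cs\int_\Omega v^2\dd x$. On the other hand, by \eqref{eq.layer},
\[
\fe[f,v^2]=\frac s\delta\int_{\Omega_{\delta\rho}}v^2\dd x-s\int_\Omega fv^2\dd x\leq\frac{CM}\rho+C\delta E-s\int_\Omega fv^2\dd x .
\]
For small $\delta$ we obtain $2\eta E\leq C_1M/\rho+s\int_\Omega(C-f)v^2\dd x$. By \eqref{eq.trace} we also have $(C_1+1)M/\rho\leq2\eta E+Cs\int_\Omega v^2\dd x$. Adding these inequalities yields
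\[
\frac M\rho\leq s\int_\Omega(C-f)e^fe^{-\psi}\dd x\leq C\rho^{d-2},
\]
because $t\mapsto(C-t)e^t$ is bounded above. This means that $F\leq F(z)\leq C$ on $\R^d$.

If $u(x)>\frac14$ at some $x\in\bd$, then \eqref{eq.uholder} implies that $F(x)\geq1/(8\delta)-C$. This is impossible for small $\delta$. So $u\leq\frac14$ on $\bd$. Decreasing $\delta$ further, we get $u\leq\frac12$ on $\Omega_{\delta\rho}$ from \eqref{eq.uholder}. Testing with $\phi=(u-\frac12)^+$ now gives $\fe[\phi,\phi]+s\|\phi\|_2^2\leq0$, so $\phi=0$.
\end{proof}

\begin{prop}\label{p.sector}
If $\gamma=0$, then $\lambda S_\lambda$ is bounded in $\mathscr L(L^\infty(\Omega))$ on some right half-plane.
\end{prop}

\begin{proof}
Let $f\in L^\infty(\Omega)$ and $u=S_\lambda f$. For $t>0$ we have $u=e^{-\lambda t}T_0(t)u+\int_0^te^{-\lambda t'}T_0(t')f\dd t'$, whence $|u|\leq T_0(t)|u|+t\|f\|_\infty$. Integrating against $se^{-st}$, we obtain
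\begin{equation}\label{eq.modulus}
|u|\leq sS_s|u|+\|f\|_\infty/s\qquad(s>\omega).
\end{equation}

Let $\delta$ be as in Lemma \ref{l.layer}. Given $K>1$, define $s=\rho^{-2}$ by $|\lambda|(\delta\rho)^2=K$. Then $s>\omega$ if $|\lambda|$ is large. The function $U(t,x)=e^{\lambda t}u(x)$ solves $\partial_tU+\cA_0U=e^{\lambda t}f$, and $|e^{\lambda t}|\leq1$ for $t\leq0$. We apply Proposition \ref{p.nash} with $r=\delta\rho$ and $t=1/|\lambda|$. Since $|1-e^{-\lambda/|\lambda|}|\geq\frac12$, this gives
\[
|u(x)|\leq CK^{-\theta_0}\big(\|u\|_\infty+K\|f\|_\infty/|\lambda|\big)\qquad(x\in\Omega\setminus\Omega_{\delta\rho}).
\]
We fix $K$ such that $CK^{-\theta_0}\leq\frac12$. Then
\[
|u|\leq\tfrac12\|u\|_\infty(\one+\one_{\Omega_{\delta\rho}})+C\|f\|_\infty/|\lambda|\quad\text{on }\Omega .
\]
Inserting this into \eqref{eq.modulus} and using Lemma \ref{l.layer}, we find $\|u\|_\infty\leq\frac34\|u\|_\infty+C\|f\|_\infty/|\lambda|$.
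\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}]
We define bounded operators $P_1,P_2\colon C(\cl)\to Y$ by
\begin{align*}
\la P_1u,v\ra&=-\int_\Omega u\,(b\cdot\nabla v+d_0v)\dd x-\int_\bd\beta uv\dd\sigma,\\
\la P_2u,v\ra&=\int_\bd\la u,\mu(\cdot)\ra\,v\dd\sigma ,
\end{align*}
and put $P=P_1+P_2$. Let $\Re\lambda>\omega$. By Definition \ref{d.A}, we have $u\in D(A)$ and $\lambda u-Au=f$ if and only if $u\in C(\cl)$ and $u=S_\lambda(f+Pu)$. In particular, $D(A)\subset C^\theta(\cl)$.\smallskip

\emph{Step 1: the resolvent.} In this step $\lambda\to\infty$ along the real axis or, if $\gamma=0$, in the half-plane of Proposition \ref{p.sector}. In both cases $\lambda S_\lambda$ stays bounded on $C(\cl)$. By \eqref{eq.resid} and the density statement in Proposition \ref{p.resolvent}, $\lambda S_\lambda\to I$ strongly on $C(\cl)$. The operator $S_{\lambda_0}\colon Y\to C(\cl)$ is compact. Therefore
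\[
S_\lambda=\big(I-(\lambda-\lambda_0)S_\lambda\big)S_{\lambda_0}\to0\quad\text{in the norm of }\mathscr L(Y,C(\cl)).
\]
For large $|\lambda|$ we can thus define
\begin{equation}\label{eq.tildeS}
\tilde S_\lambda=(I-S_\lambda P)^{-1}S_\lambda\colon Y\to C(\cl),
\end{equation}
and $(I-S_\lambda P)^{-1}\to I$ in norm. The restriction of $\tilde S_\lambda$ to $L^\infty(\cl,\fm)$ is $R(\lambda,A)$. It follows that $\lambda R(\lambda,A)$ stays bounded and that $\lambda R(\lambda,A)f\to f$ for $f\in C(\cl)$. Hence $D(A^C)$ is dense in $C(\cl)$.\smallskip

\emph{Step 2: positivity.} Assume that $\mu\geq0$, and let $\lambda$ be real and large. Put $S'_\lambda=(I-S_\lambda P_1)^{-1}S_\lambda$. If $\varphi\leq0$ and $u=S_\lambda'\varphi$, then testing with $u^+$ gives
\[
\fe[u^+,u^+]-\la P_1u^+,u^+\ra+\lambda\|u^+\|_{L^2(\Omega)}^2\leq0 .
\]
By \eqref{eq.trace}, this forces $u^+=0$ once $\lambda$ exceeds a constant. So $S'_\lambda$ is positive. Hence $\tilde S_\lambda=\sum_{i\geq0}(S'_\lambda P_2)^iS'_\lambda$ is positive as well.\smallskip

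\emph{Step 3: proof of (a).} Condition \eqref{eq.sub} says that $P\one\leq0$. Since $\one=\tilde S_\lambda(\lambda\one-P\one)$, Step 2 shows that $\lambda R(\lambda,A^C)$ is a positive contraction for all large real $\lambda$. As $A^C$ is densely defined, the Hille--Yosida theorem gives (a).\smallskip

\emph{Step 4: proof of (b).} By Step 1, $A$ generates a holomorphic semigroup $T$, and $\overline{D(A)}=C(\cl)$. A bounded sequence in $L^\infty(\Omega)$ which converges almost everywhere also converges in $Y$. So \eqref{eq.tildeS} shows that $R(\lambda,A)$ maps it to a uniformly convergent sequence, and also that $R(\lambda,A)$ is compact. We have $T(t)=\big((\lambda-A)T(t)\big)R(\lambda,A)$, where the first factor is bounded, and $T(t)$ takes values in $D(A)$. Thus $T(t)$ is compact and strong Feller. If $\mu\geq0$, then $T$ is positive by Step 2 and the Post--Widder formula \cite[Theorem 1.7.7]{abhn}.
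\end{proof}

\section{Asymptotic behavior}\label{s.asym}

In \cite[Section 6]{akk}, convergence to a unique equilibrium is derived under an irreducibility assumption on $C(\cl)$. For local Robin conditions this assumption was later verified in \cite{aeg}. Lemma \ref{l.layer} yields it for all boundary conditions considered here with $\gamma=0$ and $\mu\geq0$.

\begin{thm}\label{t.asym}
Let $\gamma=0$ and $\mu\geq0$. Then $T^C$ is irreducible. If \eqref{eq.sub} holds, then there are $M,\eps>0$ such that the following is true for all $t>0$.
\begin{enumerate}[(a)]
\item If \eqref{eq.sub} is an equality for all $v$, then there is a probability measure $\pi$ with support $\cl$, independent of $t$, such that
\[
\Big\|T^C(t)f-\int_{\cl}f\dd\pi\cdot\one\Big\|_\infty\leq Me^{-\eps t}\|f\|_\infty\qquad(f\in C(\cl)).
\]
\item Otherwise, $\|T^C(t)\|\leq Me^{-\eps t}$.
\end{enumerate}
\end{thm}

\begin{proof}
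Let $s=\rho^{-2}$ be large, and consider the compact set $K=\Omega\setminus\Omega_{\delta\rho}$. By Lemma \ref{l.layer} we have $\frac12\leq sS_s\one_K\leq1$. So \eqref{eq.tildeS} gives $sR(s,A)\one_K\geq\frac14$ on $\cl$. Let $0\leq f\in C(\cl)$ be nonzero. Then $u=R(s,A)f$ is a nonzero, nonnegative supersolution of $s+\cA$. By the weak Harnack inequality \cite[Theorem 8.18]{gt}, it is strictly positive in $\Omega$, so it dominates a positive multiple of $\one_K$. Hence $R(s,A)^2f$ is strictly positive on $\cl$. This proves irreducibility.

Assume \eqref{eq.sub}. Then the spectral bound of $A^C$ is at most $0$. If it is negative, then $T^C$ is exponentially stable, being holomorphic. If it is $0$, we use the Perron--Frobenius theorem in the form of \cite[Theorem A.2]{akk}: a positive, irreducible, compact, strongly continuous semigroup with spectral bound $0$ converges exponentially in operator norm to a projection $f\mapsto\la f,\pi\ra h$, where $h$ is a strictly positive fixed vector and $\pi$ is a strictly positive invariant measure. We have $\one-T^C(t)\one\geq0$, and this function has $\pi$-integral $0$. So $T^C(t)\one=\one$, and we may take $h=\one$. Thus the spectral bound is $0$ exactly when $\one\in\ker A$, that is, when $P\one=0$.
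\end{proof}

\section{H\"older continuous boundary diffusions}\label{s.counter}

The example for Theorem \ref{t.counter} is a diffusion along the rays issuing from a boundary point. It carries the particle away so quickly that the excursions into $\Omega$ do not erase the initial direction.

\begin{proof}[Proof of Theorem \ref{t.counter}]
Increasing $s$, we may assume that it is irrational. Let $\Omega$ be a smooth bounded domain which agrees with $\{x_d>0\}$ in $B(0,2)$. Choose $0\leq\chi\in C_c^\infty(B(0,2))$ with $\chi=1$ on $B(0,1)$. With $r=|x|$ we put
\[
\alpha(x)=\chi(x)\,r^{s-2}\,x\otimes x\qquad(x\in\bd).
\]
Then $\alpha\in C^s(\bd)$, and $\Div_\sigma\alpha=O(r^{s-1})$ belongs to $L^2(\bd)$. So \eqref{eq.cform} is closable by the proof of Lemma \ref{l.V}(a). We denote the form domain by $V$, the semigroup by $T$ and its generator by $A_2$.

Let $Y$ be a nonconstant spherical harmonic on $\R^{d-1}$, regarded as a function homogeneous of degree $0$. With $\Gamma=\Div_\sigma(\alpha\nabla\,\cdot\,)$ we have, for $0<r<1$,
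\begin{equation}\label{eq.gamma}
\Gamma(r^tY)=t(t+s+d-3)\,r^{t+s-2}Y .
\end{equation}
Put $t_i=i(1-s)$ for $i\geq0$. The Dirichlet eigenvalues of the hemisphere are the numbers $l(l+d-2)$ with $l=1,2,\dots$, and no $t_i$ is a positive integer. So there is a unique harmonic function $U_i$ on the half-space which is homogeneous of degree $t_i$, is smooth up to the boundary away from $0$, and has boundary values $r^{t_i}Y$. By rotational symmetry, $\partial_\nu U_i=\nu_ir^{t_i-1}Y$ for some $\nu_i\in\R$. We define
\[
c_0=1,\qquad c_{i+1}=\frac{c_i\nu_i}{t_{i+1}(t_{i+1}+s+d-3)},\qquad U=\sum_{i=0}^Nc_iU_i ,
\]
where $N$ is chosen such that $t_N>3$. Since $t_{i+1}+s-2=t_i-1$, formula \eqref{eq.gamma} gives
\[
\partial_\nu U-\Gamma U=c_N\nu_Nr^{t_N-1}Y\qquad(0<r<1).
\]
Let $\chi_1(x)=\chi(2x)$. Then $h=(\partial_\nu-\Gamma)(\chi_1U)$ extends to a $C^2$-function on $\R^{d-1}$ supported in the open unit ball. We put
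\[
u(x)=\chi_1(x)U(x)+x_d\,\chi(x)\,h(x').
\]
This function is bounded and of class $C^2$ on $\cl\setminus\{0\}$. It satisfies $|\nabla u|\leq C/r$, $\Delta u\in C(\cl)$, and $\partial_\nu u=\Gamma u$ on $\bd\setminus\{0\}$. It has no limit at $0$, because $u-U_0\to0$ there.

If $v$ is either smooth or equal to $u$, then the energy \eqref{eq.cform} of $\chi(\cdot/\eps)v$ is $O(\eps^{d-2}+\eps^{d-3+s})$. This tends to $0$ with $\eps$. Hence $u\in V$, and the smooth functions which vanish near $0$ are dense in $V$. Testing against these functions shows that $u\in D(A_2)$ and $A_2u=\Delta u$. Consequently,
\[
\|T(t)u-u\|_\infty\leq t\|\Delta u\|_\infty .
\]
Since $V\subset H^1(\Omega)$, Sobolev's inequality implies that $T(t)$ is bounded from $L^2(\Omega)$ to $L^\infty(\Omega)$, see \cite[Section 6.1]{ouhabaz}. If $C(\cl)$ were invariant, then by density $T(t)$ would map $L^2(\Omega)$ into $C(\cl)$. Thus $u$ would be a uniform limit of continuous functions on $\cl$, which it is not.

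Finally, let $d=5$. Identify $\R^4$ with $\mathbb C^2$, let $J$ be multiplication by $\sqrt{-1}$, and take
\[
\alpha=\chi\,r^{s-2}\big(x\otimes x+(s+3)\,Jx\otimes Jx\big),\qquad Y(z_1,z_2)=r^{-2}\big(|z_1|^2-|z_2|^2\big).
\]
The divergences of $r^{s-2}x\otimes x$ and $r^{s-2}Jx\otimes Jx$ are $(s+3)r^{s-2}x$ and $-r^{s-2}x$, respectively. So $\Div_\sigma\alpha$ vanishes near $0$. Since $Jx\cdot\nabla(r^tY)=0$, formula \eqref{eq.gamma} and the rest of the proof remain valid.
\end{proof}

\section{Coefficients satisfying Hypothesis \ref{h.tang}}\label{s.ex}

We close with three examples. In the last two, $\bd$ is of class $C^{1,1}$, so that $\alpha$ may be any Lipschitz, positive semidefinite, symmetric tangential matrix.

\begin{example}
On an arbitrary Lipschitz domain we may take $\alpha=0$ and $n=0$. Then \eqref{eq.bc} is an oblique derivative condition with viscosity and a nonlocal term. For $\tau=0$ and $\gamma=0$ we recover the situation of \cite{akk}. The assumptions made there that $\beta\geq0$ and that the measures $\mu(x)$ have a common dominating measure are not needed.
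\end{example}

\begin{example}
Let $(\Phi_\zeta)$ be the flow of a Lipschitz tangent field, and let $Z$ be a small punctured interval around $0$. By Gronwall's lemma, Hypothesis \ref{h.tang}(b) holds with $\ell(\zeta)=C|\zeta|$, for every measure $n$ with $\int\zeta^2\dd n<\infty$ and all uniformly bounded, uniformly Lipschitz intensities $k_\zeta\geq0$. The particle jumps along the integral curves. The measure $n$ may, for instance, be purely atomic.
\end{example}

\begin{example}
Let $0<s<2$, and let $K\geq0$ be Lipschitz continuous on $\bd\times\bd$. Then our results apply to the jump form
\[
\int_\bd\int_\bd\big(u(y)-u(x)\big)\big(v(y)-v(x)\big)\frac{K(x,y)}{|x-y|^{d-1+s}}\dd\sigma(y)\dd\sigma(x).
\]
Indeed, by a partition of unity we may assume that $x=\varphi(x')$, where $\varphi$ is a $C^{1,1}$-parametrization and $x'$ lies in a compact set on which a cut-off function $\chi$ equals $1$. For small $\zeta\in\R^{d-1}\setminus\{0\}$ put $\Phi_\zeta(\varphi(x'))=\varphi(x'+\chi(x')\zeta)$, extended by the identity, and let $n(\mathrm d\zeta)=|\zeta|^{1-d-s}\dd\zeta$. The substitution $y=\Phi_\zeta(x)$ produces an intensity $k_\zeta$ which is the product of $K$, a Jacobian and $(|\zeta|/|\varphi(x'+\zeta)-\varphi(x')|)^{d-1+s}$. It is bounded and Lipschitz, uniformly in $\zeta$. The remaining part of the kernel is bounded and can be included in $\beta$ and $\mu$.
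\end{example}

\appendix
\section{Estimates for measurable coefficients}

Here we record three facts about $\cA_0$ in the form in which we use them. None of them involves the boundary form.

\begin{prop}\label{p.dirichlet}
There is $\kappa\in(0,1-d/q]$ such that the following holds for $0<\theta\leq\kappa$. Let $u\in H^1(\Omega)$ be a bounded solution of $\cA_0u=g-\Div G$, where $g\in L^\infty(\Omega)$ and $G\in L^q(\Omega)^d$. If the trace $\varphi$ of $u$ belongs to $C^\theta(\bd)$, then $u\in C^\theta(\cl)$, and for $0<R\leq1$
\[
[u]_\theta\leq C[\varphi]_\theta+CR^{-\theta}\big(\osc u+R^2\|g\|_\infty+R^{1-d/q}\|G\|_q\big).
\]
\end{prop}

\begin{proof}
Let $o(x,r)$ be the oscillation of $u$ on $\Omega\cap B(x,r)$. The proofs of \cite[Theorems 8.22 and 8.27]{gt} show that there is $\vartheta<1$ with
\[
o(x,r)\leq\vartheta\,o(x,4r)+\osc_{\Sigma(x,4r)}\varphi+C\big(r^2\|g\|_\infty+r^{1-d/q}\|G\|_q\big)
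\]
for small $r$, provided that $x\in\bd$ or $B(x,4r)\subset\Omega$. In the second case the term with $\varphi$ is absent. Choose $\kappa$ such that $4^\kappa\vartheta<1$. Iterating, first at boundary points and then at interior points, we see that $r^{-\theta}o(x,r)$ is bounded by the asserted right-hand side.
\end{proof}

\begin{lem}\label{l.ehrling}
For every $\eps>0$ there is $C_\eps$ such that all $0\leq v\in H^1(\Omega)$ with $\cA_0v\leq0$ satisfy
\[
\int_\Omega v^2\dd x\leq\eps\int_\Omega|\nabla v|^2\dd x+C_\eps\int_\bd v^2\dd\sigma .
\]
\end{lem}

\begin{proof}
Otherwise there are such functions $v_i$ with $\|v_i\|_2=1$ which are bounded in $H^1(\Omega)$ and whose traces tend to $0$. A weak limit point is a nonnegative subsolution in $H^1_0(\Omega)$ with $L^2$-norm $1$. This contradicts the weak maximum principle \cite[Theorem 8.1]{gt}.
\end{proof}

The last fact is Nash's interior estimate. It follows from \cite[Chapter III, Theorem 10.1]{lsu} by scaling.

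\begin{prop}\label{p.nash}
There are $\theta_0>0$ and $C$ with the following property. Let $r\leq1$ and $B(x,r)\subset\Omega$, and let $U$ be a bounded continuous weak solution of $\partial_tU+\cA_0U=h$ on $(-r^2,0]\times B(x,r)$. Then
\[
|U(0,x)-U(-t,x)|\leq C(t/r^2)^{\theta_0}\big(\|U\|_\infty+r^2\|h\|_\infty\big)\qquad(0<t<r^2).
\]
\end{prop}

\end{document}
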